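\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\F{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A physical space proof for BOZK]{A physical space proof of well-posedness for the Benjamin-Ono-Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ribaud and Vento proved that the equation
$$
u_t-D_x^\alpha u_x+u_{xyy}=uu_x,\qquad 1\le\alpha\le2,
$$
is locally well-posed in $E^s=H^{\alpha s,2s}(\R^2)$ for $s>\frac2\alpha-\frac34$. We give a short proof of their theorem. It works for all $s>\frac1\alpha-\frac14$, gives uniqueness in $L^\infty_tE^s$, and yields global solutions in the energy space for $\alpha>\frac43$. The only dispersive ingredient is one bilinear $L^2$ estimate, which comes from a one-dimensional interaction Morawetz identity.
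\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem for the dispersion generalized Benjamin-Ono-Zakharov-Kuznetsov (g-BOZK) equation
\begin{equation}\label{bozk}
u_t-D_x^\alpha u_x+u_{xyy}=uu_x,\qquad u(0)=u_0,
\end{equation}
where $u(t,x,y)$ is real-valued, $D_x^\alpha$ has symbol $|\xi|^\alpha$ and $1\le\alpha\le2$. This family joins the BOZK equation ($\alpha=1$) to the Zakharov-Kuznetsov (ZK) equation of plasma physics ($\alpha=2$). Smooth solutions conserve
\begin{equation}\label{conslaw}
\int_{\R^2}u^2\qquad\text{and}\qquad\int_{\R^2}\Big(|D_x^{\alpha/2}u|^2+u_y^2+\frac13u^3\Big).
\end{equation}
These quantities correspond to $s=0$ and $s=\frac12$ in the scale of spaces $E^s$ with norm
$$
\|\phi\|_{E^s}=\big\|\langle|\xi|^\alpha+\mu^2\rangle^s\hat\phi(\xi,\mu)\big\|_{L^2(\R^2)}.
$$

The main difficulty is already present in the one-dimensional equation $u_t-D_x^\alpha u_x=uu_x$. For $\alpha<2$, the interaction of low and high frequencies rules out a Picard iteration in Sobolev spaces \cite{MST}. It has been dealt with by gauge transforms \cite{T}, by working on frequency dependent time intervals \cite{KT,G}, and by an energy method exploiting non-resonance \cite{MV}.

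In two dimensions, the ZK equation can be solved by iteration. This was done in $H^s=E^{s/2}$ for $s>\frac12$ by Gr\"unrock and Herr \cite{GH} and by Molinet and Pilod \cite{MP}, and for $s>-\frac14$ by Kinoshita \cite{Ki}. The whole family \eqref{bozk} was treated by Ribaud and Vento \cite{RV}, who obtained local well-posedness in $E^s$ for $s>\frac2\alpha-\frac34$. Their proof uses the short time Bourgain spaces $F^s(T)$ of Ionescu, Kenig and Tataru \cite{IKT}, Strichartz estimates away from the curve where the Hessian of the symbol degenerates, a case by case study of the resonance function, and an energy with a cubic correction. For $\alpha=1$ there is also a theory in isotropic spaces, see \cite{CP}. Nascimento \cite{N} recently reached $H^s$, $s>\frac{19}{16}$, for the symbol $\xi(\mu^2-|\xi|)$, by combining maximal function, Strichartz and microlocal smoothing estimates with a normal form. We know of no proof covering $1\le\alpha\le2$ other than that of \cite{RV}.

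Our aim is to give an elementary proof of the following statement.

\begin{theorem}\label{main}
Let $1\le\alpha\le2$ and $s>\sigma_\alpha:=\frac1\alpha-\frac14$. For every $r>0$ there is $T=T(r)\in(0,1]$ such that each real $u_0\in E^s$ with $\|u_0\|_{E^s}\le r$ gives rise to a solution
$$
u\in C([-T,T];E^s)\cap F^s(T)\cap B^s(T)
$$
of \eqref{bozk}. It is the only solution in $L^\infty([-T,T];E^s)$, and $u_0\mapsto u$ is continuous from this ball of $E^s$ into $C([-T,T];E^s)$.
\end{theorem}

\begin{remark}
We have $\sigma_\alpha\le\frac2\alpha-\frac34$, with equality only for $\alpha=2$. Taking $r=\|u_0\|_{E^s}+1$, we see that Theorem \ref{main} contains \cite[Theorem 1.1]{RV}.
\end{remark}

\begin{remark}
The spaces $F^s(T)$ and $B^s(T)$ of \cite{RV} are recalled in Section \ref{spaces}. They play no role in existence, uniqueness or continuity. We check in the appendix that the solution belongs to them, so as to recover the full statement of \cite{RV}.
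\end{remark}

Let us describe the proof. Say that a wave has level $H$ if $|\xi|^\alpha+\mu^2\sim H$ on its spectrum. We rely on two observations. First, three frequencies with sum zero, not all zero, never have the same group velocity. So in every interaction the wave of lowest level $K$ is transversal to one of the two others, of level about $H$. Second, the product of two such waves is of size $H^{-1/2}K^{1/4}$ in $L^2_{t,x,y}$, and the proof of this uses only the local conservation of mass. The dangerous low-high part of the nonlinearity is a transport term. It changes the mass flux by a negligible amount, so the bilinear estimate holds for the nonlinear solution on the whole time interval.

The plain $L^2$ energy estimate then closes. Its worst term is a commutator of size $H^{\frac1\alpha-\frac12}K^{\frac12}$, and
$$
H^{\frac1\alpha-\frac12}K^{\frac12}\cdot H^{-\frac12}K^{\frac14}\le K^{\sigma_\alpha}.
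$$
In \cite{RV}, the summation over short time intervals costs an extra factor $H^{\frac1\alpha-\frac12}$. Avoiding this loss removes the need for a modified energy and lowers the threshold. We use no Strichartz or maximal function estimate and never look at the resonance function. Apart from textbook inequalities, the only result we quote is the classical existence of smooth solutions.

The tools themselves are not new. Interaction Morawetz identities go back to \cite{CKSTT}, and the one-dimensional version used here to Planchon and Vega \cite{PV} and to Colliander, Grillakis and Tzirakis \cite{CGT}. The closest method is that of Ifrim and Tataru \cite{IT1,IT3,IT4}, who derive translation invariant bilinear bounds for nonlinear flows from frequency localized density-flux identities. Tu and Zhou \cite{TZ} used a related div-curl lemma to simplify the local theory of the modified KdV and Benjamin-Ono equations. They too absorb error terms in a supremum over translations. Transversality in the $x$ and $y$ directions appears in some of the cases treated in \cite{RV}, and Schippa \cite{S} used transversality on short time intervals for another family of fractional ZK equations. Our weights in Section \ref{sec-main} are a form of the frequency envelopes of \cite{T,KT}. What we add is the way these ideas are combined for \eqref{bozk}, through Lemma \ref{transv} and the quantity \eqref{bracket}.

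Since $\sigma_\alpha<\frac12$ when $\alpha>\frac43$, we also extend the global result of \cite{RV}, which required $\alpha>\frac85$.

\begin{corollary}\label{global}
If $\frac43<\alpha\le2$, then \eqref{bozk} is globally well-posed in $E^{1/2}$.
\end{corollary}

Section \ref{sec-not} sets up the notation. The bilinear estimate is proved in Section \ref{sec-bil} and the energy estimates in Section \ref{sec-energy}. Section \ref{sec-main} and the appendix derive Theorem \ref{main} and Corollary \ref{global} from them.

\section{Notations and function spaces}\label{sec-not}

\subsection{Notations}
Implicit constants may depend on $\alpha$ and $s$. Those in $\lesssim_M$ and $C_M$ may also depend on $M$. The letters $H,K,L,N$ denote elements of $\D=\{1,2,4,\dots\}$, and $0<T\le1$ throughout. We write $z=(z_1,z_2)=(x,y)$, $\zeta=(\xi,\mu)$ and $f^p(z)=f(z-p)$.

Equation \eqref{bozk} reads $(\partial_t-\cL)u=\frac12\partial_x(u^2)$, where $\cL$ has symbol $i\omega$ and
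$$
\omega(\zeta)=\xi(|\xi|^\alpha+\mu^2),\qquad h:=\partial_1\omega=(\alpha+1)|\xi|^\alpha+\mu^2,\qquad\partial_2\omega=2\xi\mu .
$$
We set $U(t)=e^{t\cL}$. The function $\nabla\omega$ is even and $\sqrt h$ is subadditive. With $\delta_H\zeta=(H^{1/\alpha}\xi,H^{1/2}\mu)$ we have
\begin{equation}\label{homog}
\partial_j\omega(\delta_H\zeta)=\lambda_j(H)\,\partial_j\omega(\zeta),\qquad\lambda_1(H)=H,\quad\lambda_2(H)=H^{\frac1\alpha+\frac12}.
\end{equation}

Fix a real even function $\chi\in C_0^\infty(\R^2)$, equal to $1$ on $\{h\le1\}$ and supported in $\{h\le2\}$. Let $S_H$ be the multiplier with symbol $\chi\circ\delta_H^{-1}$, and let $S_H=0$ if $H<1$. We cut the dyadic shells into small boxes, using a small constant $\eps=\eps(\alpha)$ that is fixed in \eqref{eps}. Write each of $\chi$ and $\chi-\chi\circ\delta_2$ as a finite sum of nonzero smooth pieces, each supported in a square $\zeta_0+[-\frac\eps2,\frac\eps2]^2$ centered at a point of its support. The pieces of \emph{level} $1$ are those of $\chi$. The pieces of level $H\ge2$ are those of $\chi-\chi\circ\delta_2$, composed with $\delta_H^{-1}$. A piece of level $H$ is denoted $\psi_Q$, where
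$$
Q=\delta_H\big(\zeta_0+[-\eps,\eps]^2\big)
$$
is its \emph{box}. Let $P_Q$ be the multiplier with symbol $\psi_Q$, and $\phi_Q=P_Q\phi$. The levels of $Q$ and $Q_k$ are always called $H$ and $H_k$.

There are $O(1)$ boxes of each level, $|Q|\lesssim H^{\frac1\alpha+\frac12}$, and $S_H=\sum_{H_1\le H}P_{Q_1}$. For small $\eps$,
\begin{equation}\label{size}
h\le3H\ \text{ on }Q,\qquad\text{and}\qquad h\ge H/3\ \text{ on }Q\ \text{ if }H\ge2.
\end{equation}
Hence
$$
\|\phi\|_{E^s}^2\sim\sum_HH^{2s}|\phi|_H^2,\qquad\text{where}\quad|\phi|_H=\sum_{Q\text{ of level }H}\|\phi_Q\|_{L^2}.
$$
Three boxes \emph{interact} if $0\in\pm Q_1\pm Q_2\pm Q_3$ for some choice of signs. By \eqref{size} and the subadditivity of $\sqrt h$, the two largest levels then differ by a factor at most $36$.

\subsection{Function spaces}\label{spaces}
Let $X_Q$ be the space of Lipschitz maps $f:[-T,T]\to L^2(\R^2;\mathbb C)$ with $\supp\hat f(t)\subset Q$. For $f\in X_Q$ define $[f]_Q\ge0$ by
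\begin{equation}\label{bracket}
[f]_Q^2=\|f(0)\|_{L^2}^2+\inf_b\Big\|2\re\big(\bar f\,(\partial_t-\cL)f\big)-\partial_x(b|f|^2)\Big\|_{L^1([-T,T]\times\R^2)} .
\end{equation}
The infimum is over real functions $b(t,z)$ with $b_x\in L^\infty$ and $\|b\|_{L^\infty}\le\eps H$. Thus $[f]_Q$ measures the failure of local mass conservation, up to a slow drift in $x$. We never use a triangle inequality for it. When every $u_Q$ lies in $X_Q$, we put
$$
[u]_H=\sum_{Q\text{ of level }H}[u_Q]_Q .
$$

The following spaces from \cite{RV} are needed only in the appendix. Let $\eta:\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac43,\frac43]$ and to $0$ outside $[-\frac53,\frac53]$. Put $\varphi_1=\eta$ and $\varphi_L(\tau)=\eta(\tau/L)-\eta(2\tau/L)$ for $L\ge2$. Let $\mathbf P_K$ have symbol $\varphi_K(|\xi|^\alpha+\mu^2)$, and let $\beta=\frac2\alpha-1$. With $\F$ the space-time Fourier transform, set
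$$
\|f\|_{F_K}=\sup_{t_0\in\R}\sum_LL^{1/2}\big\|\varphi_L(\tau-\omega(\zeta))\,\F\big(\eta(K^\beta(t-t_0))f\big)\big\|_{L^2(\R^3)}.
$$
Then $F^s(T)$ consists of the restrictions to $[-T,T]$ of real functions $f$ with $\sum_KK^{2s}\|\mathbf P_Kf\|_{F_K}^2<\infty$, and
$$
\|f\|_{B^s(T)}^2=\|\mathbf P_1f(0)\|_{L^2}^2+\sum_{K\ge2}K^{2s}\sup_{|t|\le T}\|\mathbf P_Kf(t)\|_{L^2}^2 .
$$

\subsection{First properties}
Integrating in $z$ the function inside the $L^1$ norm in \eqref{bracket} gives $\frac d{dt}\|f\|_{L^2}^2$. This and the choice $b=0$ show that
\begin{equation}\label{basic}
\|f\|_{L^\infty_TL^2}^2\le[f]_Q^2\le\|f(0)\|_{L^2}^2+2\|f\|_{L^2_TL^2}\|(\partial_t-\cL)f\|_{L^2_TL^2}.
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{crude}
\|\partial_xP_Q(\phi_1\phi_2)\|_{L^2}\lesssim H^{1/\alpha}|Q|^{1/2}\|\phi_1\phi_2\|_{L^1}\lesssim H^{\sigma_\alpha+1}\|\phi_1\|_{L^2}\|\phi_2\|_{L^2}.
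\end{equation}
By a \emph{solution} we mean a real function $u\in L^\infty_TE^s$ satisfying the equation in the sense of distributions. Such a function is Lipschitz in time with values in $H^{-3}$, hence weakly continuous in $E^s$, and $u_Q\in X_Q$ for every $Q$.

\section{$L^2$ bilinear estimates}\label{sec-bil}

All the dispersive information that we need is contained in the next statement.

\begin{proposition}\label{bilinear}
Let $Q_1,Q_2,Q_3$ interact, with $H_1\ge H_2\ge H_3$. There is $i\in\{1,2\}$ such that, for all $f_i\in X_{Q_i}$ and $f_3\in X_{Q_3}$,
\begin{equation}\label{bil}
\sup_{p\in\R^2}\|f_i^p\,f_3\|_{L^2([-T,T]\times\R^2)}\lesssim H_1^{-1/2}H_3^{1/4}\,[f_i]_{Q_i}[f_3]_{Q_3}.
\end{equation}
\end{proposition}

We need two lemmas. The first one provides the transversal pair.

\begin{lemma}\label{transv}
There is $c_0=c_0(\alpha)>0$ with the following property. If $\zeta_1+\zeta_2+\zeta_3=0$, $h(\zeta_1)\ge H/3$ and $h(\zeta_k)\le3H$ for all $k$, then for some $i,j\in\{1,2\}$,
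$$
|\partial_j\omega(\zeta_i)-\partial_j\omega(\zeta_3)|\ge c_0\lambda_j(H).
$$
\end{lemma}

\begin{proof}
By \eqref{homog} and compactness, it suffices to show that three vectors with sum zero and with the same value of $\nabla\omega$ must all vanish. Let $c$ be the common value of $\xi_k\mu_k$. If $c\ne0$, then $(\xi_1+\xi_2)(\mu_1+\mu_2)=c$ gives $\xi_1/\xi_2+\xi_2/\xi_1=-1$, which is impossible. If $c=0$, two of the vectors lie on the same coordinate axis, and so does the third. As $h$ takes the same value at the three vectors, they have the same length. Being collinear with sum zero, they vanish.
\end{proof}

The second lemma says that mass localized in a box moves with almost constant velocity.

\begin{lemma}\label{flux}
There is $A=A(\alpha)$, independent of $\eps$, with the following property. Given $Q$ and $\zeta_*\in Q$, there are positive measures $\kappa_1,\kappa_2$ on $\R^2$, with $\kappa_j(\R^2)\le A\eps\lambda_j(H)$, such that for every $f\in L^2$ with $\supp\hat f\subset Q$,
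$$
2\re(\bar f\cL f)=\partial_xJ_1+\partial_yJ_2,\qquad\big|J_j-\partial_j\omega(\zeta_*)|f|^2\big|\le\kappa_j*|f|^2,
$$
for some $J_1,J_2\in W^{1,1}(\R^2)$.
\end{lemma}

\begin{proof}
We claim that there are complex measures $\nu_j$ such that
\begin{equation}\label{wiener}
\partial_j\omega(\zeta)=\partial_j\omega(\zeta_*)+\int e^{ip\cdot\zeta}\,d\nu_j(p)\quad\text{on }Q,\qquad|\nu_j|(\R^2)\le A\eps\lambda_j(H).
\end{equation}
By \eqref{homog} we may suppose that $H=1$ and that $Q$ is a square of side $2\eps$ in $\{h\le3\}$. Each of
$$
|\xi|^\alpha-|\xi_*|^\alpha,\qquad\mu^2-\mu_*^2,\qquad\xi-\xi_*,\qquad\mu-\mu_*
$$
is a function of one variable which, on the corresponding side of $Q$, has size $O(\eps)$ and Lipschitz constant $O(1)$. Extend it to a function $F$ on $\R$ with the same bounds, supported in an interval of length $4\eps$. Then $\|\hat F\|_{L^1}\lesssim\|F\|_{L^2}^{1/2}\|F'\|_{L^2}^{1/2}\lesssim\eps$, with constants independent of $\eps$. Now $\partial_j\omega-\partial_j\omega(\zeta_*)$ is a linear combination, with bounded coefficients, of these four functions and of the product of the last two. This proves \eqref{wiener}.

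On the Fourier side, $2\re(\bar f\cL f)$ is the integral of $e^{iz\cdot(\zeta-\zeta')}\hat f(\zeta)\overline{\hat f(\zeta')}$ against the symbol
$$
i\big(\omega(\zeta)-\omega(\zeta')\big)=i(\zeta-\zeta')\cdot\int_0^1\nabla\omega\big(\theta\zeta+(1-\theta)\zeta'\big)\,d\theta .
$$
Since $Q$ is convex, we can insert \eqref{wiener}. We obtain the required identity with
$$
J_j(z)=\partial_j\omega(\zeta_*)|f(z)|^2+\int_0^1\!\!\int f(z+\theta p)\,\overline{f(z-(1-\theta)p)}\,d\nu_j(p)\,d\theta .
$$
The last integrand is at most $\frac12|f(z+\theta p)|^2+\frac12|f(z-(1-\theta)p)|^2$ in modulus, which defines $\kappa_j$.
\end{proof}

We now fix $\eps$ so small that \eqref{size} holds and
\begin{equation}\label{eps}
4(A+1)\eps\le c_0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{bilinear}]
If $H_1=1$, Bernstein's inequality and \eqref{basic} suffice. Otherwise pick $\zeta_k\in\pm Q_k$ with sum zero, and let $i,j$ be given by Lemma \ref{transv} with $H=H_1$. Put $\lambda=\lambda_j(H_1)$ and $c_k=\partial_j\omega(\zeta_k)$, so that $|c_i-c_3|\ge c_0\lambda$. As $\nabla\omega$ is even, $c_k$ is a value of $\partial_j\omega$ on $Q_k$.

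For $k\in\{i,3\}$, let $b_k$ be admissible in \eqref{bracket} for $f_k$, and let $g_k$ be the corresponding function inside the $L^1$ norm. Set $n_k=\|f_k(0)\|_{L^2}^2+\|g_k\|_{L^1}$. Lemma \ref{flux} gives
$$
\partial_t|f_k|^2=\partial_x\big(J_{k,1}+b_k|f_k|^2\big)+\partial_yJ_{k,2}+g_k .
$$
Let $\rho_k(t,r)$ and $\gamma_k(t,r)$ be the integrals of $|f_k|^2$ and $g_k$ over the line $\{z_j=r\}$. Then
\begin{equation}\label{1d}
\partial_t\rho_k=\partial_r(c_k\rho_k+e_k)+\gamma_k,\qquad|e_k|\le m_k*\rho_k,
\end{equation}
where $m_k$ is a positive measure on $\R$, independent of $t$, of mass at most $(A+1)\eps\lambda\le c_0\lambda/4$. The flux $c_k\rho_k+e_k$ lies in $W^{1,1}(\R)$. Moreover $\|\rho_k(t)\|_{L^1}\le n_k$ and $\|\gamma_k\|_{L^1_{t,r}}\le n_k$.

For $a\in\R$ define
$$
I_a(t)=\iint_{r<r'}\rho_i(t,r+a)\rho_3(t,r')\,dr\,dr',\qquad B=\sup_a\int_{-T}^T\!\int_\R\rho_i(t,r+a)\rho_3(t,r)\,dr\,dt .
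$$
We have $0\le I_a\le n_in_3$, and $B<\infty$ by Bernstein's inequality. By \eqref{1d},
\begin{align*}
I_a'={}&(c_i-c_3)\int\rho_i(r+a)\rho_3(r)\,dr+\int\big(e_i(r+a)\rho_3(r)-\rho_i(r+a)e_3(r)\big)\,dr\\
&+\iint_{r<r'}\big(\gamma_i(r+a)\rho_3(r')+\rho_i(r+a)\gamma_3(r')\big)\,dr\,dr' .
\end{align*}
Integrate in time and take the supremum over $a$. The terms containing $e_i$ and $e_3$ are bounded by averages of translates of the first integral, so
$$
c_0\lambda B\le\tfrac12c_0\lambda B+3n_in_3,\qquad\text{that is,}\qquad B\le6n_in_3/(c_0\lambda).
$$

Finally, Bernstein's inequality on the line $\{z_j=r\}$ gives $|f_3|^2\lesssim\ell\rho_3(t,r)$ there, with $\ell=H_3^{1/2}$ if $j=1$ and $\ell=H_3^{1/\alpha}$ if $j=2$. Therefore
$$
\|f_i^pf_3\|_{L^2}^2\lesssim\ell B\lesssim(\ell/\lambda)\,n_in_3 .
$$
In both cases $\ell/\lambda\le H_3^{1/2}/H_1$, because $\alpha\le2$. We conclude by taking the infimum over $b_i$ and $b_3$.
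\end{proof}

For an interval $I\subset[-T,T]$, let
$$
\cT_I(f_1,f_2,f_3)=\sup_{p,q\in\R^2}\|f_1^p\,f_2^q\,f_3\|_{L^1(I\times\R^2)},\qquad\cT=\cT_{[-T,T]}.
$$
This expression is symmetric, and subadditive in each argument. Convolving one argument in $z$ with a kernel $k$ multiplies it by at most $\|k\|_{L^1}$. The Cauchy-Schwarz inequality and \eqref{basic} give the following consequence of \eqref{bil}.

\begin{corollary}\label{trilinear}
Let $Q_1,Q_2,Q_3$ interact, with $H_1\ge H_2\ge H_3$, and let $f_k\in X_{Q_k}$. Then
\begin{align}
\cT_I(f_1,f_2,f_3)&\lesssim|I|^{\frac12}H_1^{-\frac12}H_3^{\frac14}[f_3]_{Q_3}\big([f_1]_{Q_1}\|f_2\|_{L^\infty_TL^2}+\|f_1\|_{L^\infty_TL^2}[f_2]_{Q_2}\big)\label{tri1}\\
&\lesssim|I|^{\frac12}H_1^{-\frac12}H_3^{\frac14}[f_1]_{Q_1}[f_2]_{Q_2}[f_3]_{Q_3}.\label{tri2}
\end{align}
\end{corollary}

\section{Energy estimates}\label{sec-energy}

In this section $s>\sigma_\alpha$, and $u,\tilde u$ are two solutions whose $L^\infty_TE^s$ norms are at most $M$. No further regularity is assumed. We set $v=u-\tilde u$ and $a=\frac12(u+\tilde u)$, so that $(\partial_t-\cL)v=\partial_x(av)$.

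\begin{proposition}\label{energy}
We have
\begin{equation}\label{control}
\sum_HH^{\sigma_\alpha}[u]_H\lesssim_M1\qquad\text{and}\qquad\sum_H[v]_H^2<\infty .
\end{equation}
Moreover, with $k(H,K)=\min(H/K,K/H)^{1/4}$,
\begin{align}
[u]_H&\le|u(0)|_H+C_MT^{1/2}\sum_{K\ge H/36}k(H,K)[u]_K,\label{en-u}\\
[v]_H&\le|v(0)|_H+C_MT^{1/2}\sum_Kk(H,K)[v]_K.\label{en-v}
\end{align}
\end{proposition}

We start from the usual commutator computation, carried out pointwise.

\begin{lemma}\label{comm}
Let $\Lambda(H,H_1)=H^{1/\alpha}\min(1,H_1/H)^{1/2}$. For every box $Q$,
\begin{align}
[u_Q]_Q^2&\le\|u_Q(0)\|_{L^2}^2+C_M\sum_{Q_1,Q_2:\,H_1\le H_2}\Lambda(H,H_1)\,\cT(u_Q,u_{Q_1},u_{Q_2}),\label{comm-u}\\
[v_Q]_Q^2&\le\|v_Q(0)\|_{L^2}^2+C_M\sum_{Q_1,Q_2}\Lambda(H,H_1)\,\cT(v_Q,a_{Q_1},v_{Q_2}),\label{comm-v}
\end{align}
where both sums are restricted to interacting triples $Q,Q_1,Q_2$.
\end{lemma}

\begin{proof}
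Choose a dyadic $R=R(M)>36$ so large that, for all $Q$ and all $\phi$ with $\|\phi\|_{E^s}\le M$,
\begin{gather}
\|S_{H/R}\phi\|_{L^\infty}\le\eps H,\qquad P_Q\big((S_{H/R}\phi)^2\big)=0,\label{R1}\\
\supp\psi_Q+Q_1\subset Q\quad\text{whenever }H_1\le H/R.\label{R2}
\end{gather}
This is possible by \eqref{size} and Bernstein's inequality, which gives $\|S_K\phi\|_{L^\infty}\lesssim K^{3/4}\|\phi\|_{L^2}$.

We prove \eqref{comm-v} first. The function $b=S_{H/R}a$ is admissible in \eqref{bracket}. With $n=(a-b)v$,
\begin{equation}\label{para}
(\partial_t-\cL)v_Q=\partial_xP_Q(bv+n)=b\,\partial_xv_Q+[\partial_xP_Q,b]v+\partial_xP_Qn .
\end{equation}
Since $2\re(\bar v_Q\,b\,\partial_xv_Q)=\partial_x(b|v_Q|^2)-b_x|v_Q|^2$, we have to bound the $L^1$ norms of
$$
b_x|v_Q|^2,\qquad\bar v_Q\,[\partial_xP_Q,b]v,\qquad\bar v_Q\,\partial_xP_Qn .
$$
We expand $a$ and $v$ into the pieces $a_{Q_1}$ and $v_{Q_2}$. The series converge absolutely in $L^\infty_TL^2$, as $s>0$. We use two facts that follow from scaling. The kernel $k_Q$ of $\partial_xP_Q$ satisfies
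$$
\int|k_Q(p)|\big(1+H^{1/\alpha}|p_1|+H^{1/2}|p_2|\big)\,dp\lesssim H^{1/\alpha}.
$$
Also, $\partial_xa_{Q_1}$ and $\partial_ya_{Q_1}$ are convolutions of $a_{Q_1}$ with kernels of $L^1$ norms $O(H_1^{1/\alpha})$ and $O(H_1^{1/2})$.

In the first term $H_1\le H/R$, and $Q,Q_1,Q$ interact by \eqref{R2}. The contribution of $Q_1$ is $\lesssim H_1^{1/\alpha}\cT(v_Q,a_{Q_1},v_Q)$, and $H_1^{1/\alpha}\le\Lambda(H,H_1)$.

In the second term, again $H_1\le H/R$. The function
$$
[\partial_xP_Q,a_{Q_1}]v_{Q_2}=\int k_Q(p)\,\big(a_{Q_1}^p-a_{Q_1}\big)\,v_{Q_2}^p\,dp
$$
vanishes unless $Q$ meets $Q_1+Q_2$ or $\supp\psi_Q$ meets $Q_2$. By \eqref{R2}, the three boxes interact in both cases. Writing $a_{Q_1}^p-a_{Q_1}=-\int_0^1p\cdot\nabla a_{Q_1}^{\theta p}\,d\theta$, we bound the contribution of $Q_1,Q_2$ by a constant times
$$
H^{1/\alpha}\big((H_1/H)^{1/\alpha}+(H_1/H)^{1/2}\big)\cT(v_Q,a_{Q_1},v_{Q_2})\le2\Lambda(H,H_1)\,\cT(v_Q,a_{Q_1},v_{Q_2}).
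$$

In the third term $H_1>H/R$, and only interacting triples contribute. Each contributes $\lesssim H^{1/\alpha}\cT(v_Q,a_{Q_1},v_{Q_2})$, and $H^{1/\alpha}\le R^{1/2}\Lambda(H,H_1)$. This proves \eqref{comm-v}.

For \eqref{comm-u}, take $b=S_{H/R}u$ and $n=\frac12(u-b)^2$. By \eqref{R1}, identity \eqref{para} holds with $u$ in place of $v$, and we argue in the same way. In the first two terms, $H_1\le H/R$ forces $H_2\ge H/36>H_1$. In the third we may assume $H_1\le H_2$ by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Let $H_{min}$ and $H_{max}$ be the extreme values among the levels $H,H_1,H_2$ of an interacting triple. When Corollary \ref{trilinear} is inserted in Lemma \ref{comm}, the coefficient that appears is $\Gamma=\Lambda(H,H_1)H_{max}^{-1/2}H_{min}^{1/4}$. We have
\begin{equation}\label{table}
\Gamma\sim\begin{cases}
H^{\frac1\alpha-1}H_1^{\frac34}\le H_1^{\sigma_\alpha}&\text{if }H_1=H_{min},\text{ so that }H\sim H_2,\\[2pt]
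H_1^{\sigma_\alpha}(H/H_1)^{\frac1\alpha+\frac14}&\text{if }H=H_{min},\text{ so that }H_1\sim H_2,\\[2pt]
H_1^{\sigma_\alpha}(H_2/H)^{\frac14}&\text{if }H_2=H_{min},\text{ so that }H\sim H_1.
\end{cases}
\end{equation}
In particular $\Gamma\lesssim H_1^{\sigma_\alpha}k(H,H_2)$ in all cases. The first two cases cover the sum in \eqref{comm-u}, and there $H_2\ge H/36$.

\smallskip\noindent\emph{The first bound in \eqref{control}.} Consider the assertion
\begin{equation}\label{Psigma}
[u]_H\lesssim_MH^{-\sigma}\quad\text{for all }H.
\end{equation}
Since $\|u_Q\|_{L^\infty_TL^2}\lesssim MH^{-s}$, it holds for $\sigma=-\frac12$ by \eqref{basic} and \eqref{crude}. Suppose that it holds for some $\sigma\in[-\frac12,\sigma_\alpha)$. By \eqref{tri1}, each term of the sum in \eqref{comm-u} is $\lesssim_M\Gamma H_{min}^{-\sigma}H_{max}^{-\sigma-s}$. So \eqref{table} gives
$$
[u]_H^2\lesssim_MH^{-2s}+H^{-\sigma-s}\sum_{K\le H}K^{\sigma_\alpha-\sigma}+H^{\frac1\alpha+\frac14-\sigma}\sum_{K\ge H}K^{-\frac12-\sigma-s}\lesssim H^{-2\sigma-(s-\sigma_\alpha)} .
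$$
Thus \eqref{Psigma} holds with $\sigma+d$ in place of $\sigma$, where $d=\frac12\min(1,s-\sigma_\alpha)$, and a fortiori with any smaller exponent. After finitely many steps it holds for $\sigma=\sigma_\alpha-d/2$, and after one more for $\sigma=\sigma_\alpha+d/2$. This proves the bound.

\smallskip\noindent\emph{The remaining assertions.} Insert \eqref{tri2} in \eqref{comm-u} and sum over $Q_1$, using the bound just proved. We get
$$
[u_Q]_Q^2\le\|u_Q(0)\|_{L^2}^2+C_MT^{1/2}[u_Q]_Q\sum_{K\ge H/36}k(H,K)[u]_K .
$$
As $[u_Q]_Q$ is finite, \eqref{en-u} follows. The same argument applied to \eqref{comm-v} gives \eqref{en-v}, once $a_{Q_1}$ is split into $\frac12u_{Q_1}+\frac12\tilde u_{Q_1}$ by the subadditivity of $\cT$. If we also split $v=u-\tilde u$ in the two other arguments of $\cT$, we find
$$
[v]_H^2\lesssim_M|v(0)|_H^2+w_H\sum_Kk(H,K)w_K,\qquad w_H=[u]_H+[\tilde u]_H .
$$
Since $(w_H)\in\ell^2(\D)$, Young's inequality gives the second bound in \eqref{control}.
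\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

We fix $s>\sigma_\alpha$ and use the following classical result, see \cite{Ka,Io} for the method.

\begin{theorem}\label{smooth}
For real $u_0\in H^\infty(\R^2)$, there is a solution $u\in C([-T,T];H^\infty)$ of \eqref{bozk}, where $T>0$ depends only on an upper bound for $\|u_0\|_{H^3}$.
\end{theorem}

It involves no dispersion. One solves the equation with data and nonlinearity projected on $\{|\zeta|\le n\}$, which is an ordinary differential equation in $L^2$. The skew-adjoint multiplier $\cL$ drops out of the energy identities, so $\frac d{dt}\|u\|_{H^k}^2\lesssim_k\|u\|_{H^3}\|u\|_{H^k}^2$ for $k\ge3$, and the approximations converge in $L^2$, as for the Burgers equation.

\subsection{A priori estimates}
Call $m:\D\to(0,\infty)$ a \emph{weight} if $m(H)\le m(2H)\le2^{s+3}m(H)$ for all $H$.

\begin{proposition}\label{apriori}
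For every $M$ there is $T_M\in(0,1]$ such that, if $T\le T_M$ and $u$ is a solution with $\|u\|_{L^\infty_TE^s}\le M$, then for every weight $m$,
\begin{equation}\label{weighted}
\sum_Hm(H)^2[u]_H^2\le4\sum_Hm(H)^2|u(0)|_H^2 .
\end{equation}
\end{proposition}

\begin{proof}
By monotone convergence we may replace $m$ with $\min(m,n)$, $n\ge1$. The left side is then finite by \eqref{control}. Multiply \eqref{en-u} by $m(H)$, and note that $m(H)\lesssim m(K)$ for $K\ge H/36$. Young's inequality gives
$$
\|m(H)[u]_H\|_{\ell^2}\le\|m(H)|u(0)|_H\|_{\ell^2}+C_MT^{1/2}\|m(H)[u]_H\|_{\ell^2}.
$$
It suffices to take $C_MT_M^{1/2}\le\frac12$.
\end{proof}

The weights $H^s$ and $H^3$ give, with $C_1\ge1$ independent of $M$,
\begin{equation}\label{Es}
\|u\|_{L^\infty_TE^s}\le C_1\|u(0)\|_{E^s},\qquad\|u\|_{L^\infty_TH^3}\le C_1\|u(0)\|_{E^3}.
\end{equation}

\subsection{Lipschitz bound in $L^2$ and uniqueness}
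Let $u,\tilde u$ be solutions bounded by $M$ in $L^\infty_TE^s$, with $T\le T_M$. Take the $\ell^2$ norm in \eqref{en-v}. It is finite by \eqref{control}, so after decreasing $T_M$ we can absorb the last term. This gives
\begin{equation}\label{lip}
\|u-\tilde u\|_{L^\infty_TL^2}\lesssim\|u(0)-\tilde u(0)\|_{L^2}.
\end{equation}
Now consider two solutions in $L^\infty_tE^s$ on any interval. The set of interior times at which they agree is open by \eqref{lip} and time translation, and closed by weak continuity. This proves uniqueness.

\subsection{Existence and continuity of the flow map}\label{exist}
Given $r>0$, put $M=2C_1r$ and $T=T_M$.

Suppose first that $u_0\in H^\infty$ and $\|u_0\|_{E^s}\le r$. Consider an interval $[-T',T']\subset[-T,T]$ on which the smooth solution exists and is bounded by $M$ in $E^s$. By \eqref{Es}, it is in fact bounded there by $M/2$ in $E^s$ and by $C_1\|u_0\|_{E^3}$ in $H^3$. Theorem \ref{smooth} and a continuity argument show that it exists on $[-T,T]$, with $\|u\|_{L^\infty_TE^s}\le M$.

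Next, let $u_n\in C([-T,T];E^s)$ be any solutions bounded by $M$ whose data converge in $E^s$. We claim that $(u_n)$ is a Cauchy sequence in $C([-T,T];E^s)$. Applying \eqref{lip} to the levels $H<N$, and \eqref{weighted} with $m(H)=H^s\min(1,H/N)$ to the other levels, we obtain
$$
\|u_n-u_{n'}\|_{L^\infty_TE^s}^2\lesssim N^{2s}\|u_n(0)-u_{n'}(0)\|_{L^2}^2+\sup_l\sum_HH^{2s}\min(1,H/N)^2|u_l(0)|_H^2 .
$$
The last term tends to $0$ as $N\to\infty$, because the data form a relatively compact subset of $E^s$. The claim follows.

For general $u_0$ with $\|u_0\|_{E^s}\le r$, apply the claim to the smooth solutions with data $u_0$ truncated to $\{|\zeta|\le n\}$. Their limit is a solution in $C([-T,T];E^s)$ with datum $u_0$, bounded by $M$. Applied to an arbitrary convergent sequence of data in the ball, the claim and uniqueness give the continuity of the flow map. The appendix shows that $u\in F^s(T)\cap B^s(T)$, which completes the proof of Theorem \ref{main}. \qed

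\subsection{Proof of Corollary \ref{global}}
Bernstein's inequality gives $\|\phi_Q\|_{L^3}\lesssim H^{1/4}\|\phi_Q\|_{L^2}$, so
$$
\|\phi\|_{L^3}^3\lesssim\|\phi\|_{E^{3/10}}^3\le\|\phi\|_{E^0}^{6/5}\|\phi\|_{E^{1/2}}^{9/5}.
$$
The quantities \eqref{conslaw} are therefore continuous on $E^{1/2}$, and they are conserved by the solutions constructed above. Since $\frac95<2$, they bound the $E^{1/2}$ norm uniformly in time, and Theorem \ref{main} can be iterated. \qed

\section{Appendix: the solution belongs to $F^s(T)\cap B^s(T)$}

Let $u$ be the solution of Section \ref{exist}. Constants may now depend on $u$. By \eqref{weighted}, $\sum_HH^{2s}[u]_H^2<\infty$. Since $\mathbf P_KP_Q=0$ unless $K\sim H$, it follows from \eqref{basic} that $u\in B^s(T)$.

Set $G(t)=U(-t)u(t)$ for $|t|\le T$, and $G(t)=G(\pm T)$ for $\pm t\ge T$. Then $\eta(t)U(t)G(t)$ is a real extension of $u$. Fix $0<\vartheta<\min(1,s-\sigma_\alpha)$ and put
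$$
\gamma=\frac{1+\vartheta}2,\qquad c_H=\sum_{K\sim H}[u]_K+H^{\sigma_\alpha+\vartheta-2s},
$$
so that $\sum_HH^{2s}c_H^2<\infty$. To see that $u\in F^s(T)$, it suffices to prove that for all $Q$, $K\sim H$ and $t_0\in\R$, the function $\Phi(t)=\eta(K^\beta(t-t_0))\eta(t)G_Q(t)$ satisfies
\begin{equation}\label{besov}
\sum_LL^{1/2}\|\varphi_L(\tau)\F\Phi\|_{L^2}\lesssim c_H .
\end{equation}

Let $\ell=H^{-\beta}\le1$. We have
$$
\partial_tG_Q=\tfrac12\,1_{[-T,T]}\,U(-t)\sum_{Q_1,Q_2}\partial_xP_Q(u_{Q_1}u_{Q_2})=F_1+F_2,
$$
where $F_1$ collects the terms with $\min(H_1,H_2)\le\max(H_1,H_2)/R$, and $R$ is as in \eqref{R2}.

Consider a nonzero term of $F_1$, say with $H_1\le H_2/R$. By \eqref{R2}, $H_2\sim H$ and the boxes $Q_2,Q_2,Q_1$ interact. So \eqref{bil} applies to $u_{Q_2}u_{Q_1}$, and
\begin{equation}\label{F1}
\|F_1\|_{L^2(\R^3)}\lesssim H^{\frac1\alpha-\frac12}c_H\sum_{H_1}H_1^{1/4}[u]_{H_1}\lesssim\ell^{-1/2}c_H .
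\end{equation}

The nonzero terms of $F_2$ have $H_1\sim H_2\gtrsim H$, and the sum of $[u]_{H_1}[u]_{H_2}$ over these levels is $O(H^{-2s})$. For $\|\phi\|_{L^2}=1$, the free wave $w=U(t)(\partial_xP_Q)^*\phi$ satisfies $[w]_Q\lesssim H^{1/\alpha}$ by \eqref{basic}. We estimate $\int_IF_2\,dt$ in two ways: by pairing it with $\phi$ and applying \eqref{tri2} to $w,u_{Q_1},u_{Q_2}$, and directly by \eqref{crude}. For every interval $I$ this gives
\begin{equation}\label{F2}
\Big\|\int_IF_2\,dt\Big\|_{L^2}\lesssim H^{\sigma_\alpha-2s}\min\big(|I|^{1/2},H|I|\big)\le|I|^\gamma c_H .
\end{equation}

The time cutoff in $\Phi$ is bounded by $1$, has derivative $O(1/\ell)$, and is supported in an interval of length $O(\ell)$. Also $\|G_Q\|_{L^\infty_tL^2}\le c_H$. Hence $\|\Phi\|_{L^2(\R^3)}\lesssim\ell^{1/2}c_H$, and for $0<d\le\ell$, \eqref{F1} and \eqref{F2} yield
$$
\|\Phi(\cdot+d)-\Phi\|_{L^2(\R^3)}\lesssim\big(d\,\ell^{-1/2}+\ell^{1/2}d^\gamma\big)c_H\lesssim\ell^{1/2}(d/\ell)^\gamma c_H .
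$$
For $L>1/\ell$ take $d=1/L$, and note that $|e^{i\tau/L}-1|\gtrsim1$ on $\supp\varphi_L$. By Plancherel's theorem, the left side of \eqref{besov} is
$$
\lesssim c_H\sum_L(L\ell)^{1/2}\min\big(1,(L\ell)^{-\gamma}\big)\lesssim c_H,
$$
because $\gamma>\frac12$. \qed

\end{document}
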